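\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\cit{\mathbb{C}}
\def\zit{\mathbb{Z}}
\def\rit{\mathbb{R}}
\def\qit{\mathbb{Q}}
\def\cN{\mathcal{N}}
\def\cD{\mathcal{D}}
\def\cA{\mathcal{A}}
\def\cS{\mathcal{S}}
\def\gm{\mathfrak{m}}
\DeclareMathOperator{\CT}{CT}
\newenvironment{proof}{\smallskip\noindent{\bf Proof.~}}{\hfill$\Box$\bigskip}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\bf A Torelli theorem for Laurent polynomials\\ and lattice random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Introduction}\end{center}

Let $f=\sum_a c_au^a$ be a Laurent polynomial on the torus $U=(\cit^*)^n$ and let $\CT(f)=c_0$ be its constant term. The {\em period} of $f$ is the series
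$$\Pi_f(\tau)=\CT(e^{\tau f})=\sum_{k\geq 0}\CT(f^k)\frac{\tau^k}{k!}.$$
If the $c_a$ are the step probabilities of a random walk on $\zit^n$, then $\CT(f^k)$ is the probability of being at the origin at time $k$. The period does not change when $f$ is replaced by
$$\sum_a c_a\lambda^au^{Ba},\qquad \lambda\in U,\ B\in GL_n(\zit),$$
that is, under an automorphism of the variety $U$. We call two such polynomials {\em equivalent}. The problem studied here is whether $\Pi_f$ determines $f$ up to equivalence: can one hear the shape of a lattice random walk?

For $n=1$, Zhou [Z] gave a positive answer for symmetric walks. Larsen [La, Theorems 1.2 and 1.4] gave one for generic centred walks, and for primitive centred walks of most degrees. In higher dimension the known results are negative. The mutations used in mirror symmetry preserve the period [ACGK]. Belmans, Galkin and Mukhopadhyay [BGM] have constructed centred walks with the same return probabilities and different Newton polytopes, and they ask whether this can happen for symmetric walks [BGM, Question 6.10]. Apart from the finiteness statements that follow from [DvK], we know of no general positive result for $n\geq2$. We prove one in every dimension, and we also answer their question.

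From now on $n\geq2$. To treat general and symmetric walks together, let $\Gamma$ be either the trivial group or the group $\{\pm1\}$ generated by $u\mapsto u^{-1}$. Recall that $f$ is {\em convenient} if $0$ is interior to its Newton polytope $P$. It is {\em nondegenerate} if, for each proper face $F$ of $P$, the polynomial $\sum_{a\in F}c_au^a$ has no critical point on $U$. We say that a $\Gamma$-invariant polynomial $f$ is {\em $\Gamma$-regular} if
\begin{itemize}
\item it is convenient and nondegenerate,
\item all its critical points are Morse,
\item two critical points with the same value lie in the same $\Gamma$-orbit.
\end{itemize}
This is a generic condition (Lemma 4.1.1). We say that a lattice polytope $P$ is {\em wide} if $0$ is interior to the convex hull of the interior lattice points of $P$. For instance, $P$ is wide if its interior contains the standard basis vectors and their opposites. So is $kP_0$, for $k\geq2$ and any lattice polytope $P_0$ with $0$ in its interior.\\

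\noindent{\bf Theorem 1.} {\em Let $f$ and $g$ be $\Gamma$-regular Laurent polynomials in $n$ variables such that $\CT(f^k)=\CT(g^k)$ for all $k$. If the Newton polytope of $f$ is wide, then $f$ and $g$ are equivalent.}\\

\noindent No assumption is made on the size or the shape of the Newton polytope of $g$.

A walk is {\em centred} if its steps have mean zero, and {\em irreducible} if they generate $\zit^n$ as a monoid. For centred walks, irreducibility is only a normalization. Indeed, such a walk is irreducible on the group generated by its steps, and the local limit theorem recovers the rank of this group from the return probabilities. Below, ``almost every'' refers to Lebesgue measure on the polytope of centred ({\em resp.} symmetric) distributions on $\Sigma$.\\

\noindent{\bf Theorem 2.} {\em Let $\Sigma$ be a finite set which generates $\zit^n$ and whose convex hull is wide.\\
$1)$ Almost every centred walk with steps in $\Sigma$ is determined by its return probabilities, up to $GL_n(\zit)$, among all the irreducible centred walks on $\zit^n$ with at most $|\Sigma|$ possible steps.\\
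$2)$ Assume that $\Sigma=-\Sigma$ and that $\Sigma$ is not contained in the union of two proper subgroups of $\zit^n$. Then almost every symmetric walk with steps in $\Sigma$ is determined by its return probabilities, up to $GL_n(\zit)$, among all the symmetric walks with steps in $\Sigma$.}\\

\noindent Both parts apply to the walks of range $R\geq2$, for the $\ell^1$ norm or the $\ell^\infty$ norm. By Theorem 1, one may add to the competing walks all the $\Gamma$-regular ones, whatever their number of steps. Non-regular competitors outside the classes named in Theorem 2 are not treated in this paper.

Some hypotheses are necessary, and the first part of the next result answers [BGM, Question 6.10].\\

\noindent{\bf Theorem 3.} {\em $1)$ For every $n\geq3$ there are two irreducible symmetric walks on $\zit^n$ with the same return probabilities, whose Newton polytopes have different numbers of vertices.\\
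$2)$ Theorem 1 and Theorem 2 $2)$ become false if wideness is omitted. They fail for symmetric walks with steps in $\{-1,0,1\}^2$.}\\

The proof of Theorem 1 has three steps. First, the period determines the Brieskorn lattice with its Newton filtration; this rests on [DoSa] and [Sab]. Second, it determines the periods of all the deformations $f+h$ with $h$ supported in the interior of $P$, up to a polynomial change of the parameter $h$. This step adapts the reconstruction argument of Hertling and Manin [HeMa, Theorem 2.5]. It uses the triangular polynomial form of the primitive map along such deformations, found by Douai [D, Lemma 5.3.2], and it is written with the formal exponential, as in [Bar] and [LLS]. Third, the theorem of Duistermaat and van der Kallen [DvK] forces the change of parameter to be linear. The mixed constant terms of $f$ and of the interior monomials are then known, and the coordinate ring of $U/\Gamma$ can be rebuilt from them.

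These steps are carried out in sections 1, 2 and 3. Section 4 contains the proofs of Theorems 2 and 3.\\

\noindent{\em Notations.} We write $K=\cit[u_1^{\pm1},\dots,u_n^{\pm1}]$, $\xi_i=u_i\partial/\partial u_i$ and $A_f=K/(\xi_1f,\dots,\xi_nf)$. The superscript $\Gamma$ denotes invariants. We put $\theta=\tau^{-1}$ and
$$\cD=\cit[\tau,\tau^{-1}]\langle\partial_\tau\rangle,\qquad \cD_0=\cit[\theta]\langle\partial_\tau\rangle\subset\cD .$$
Note that $\partial_\tau=-\theta^2\partial_\theta$.

\section{The period and the Brieskorn lattice}

\subsection{The Newton filtration}

Let $f\in K^\Gamma$ be convenient and nondegenerate, with Newton polytope $P$. For $\alpha\geq0$, let $\cN_\alpha K$ be the span of the monomials $u^a$ with $a\in\alpha P$. For $\alpha<0$, put $\cN_\alpha K=0$. Then $\cN_\alpha K\cdot\cN_\beta K\subset\cN_{\alpha+\beta}K$. The Brieskorn lattice and the Gauss-Manin system of $f$ are
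$$G_0=K[\theta]\Big/\sum_i(\theta\xi_i+\xi_if)K[\theta],\qquad G=G_0[\theta^{-1}].$$
We write $[q]$ for the class of $q$. The formula $\partial_\tau[q]=[\partial_\tau q+fq]$ makes $G$ a $\cD$-module and $G_0$ a $\cD_0$-module. On $G_0/\theta G_0=A_f$, the operator $\partial_\tau$ induces multiplication by $f$. Let $\cN_\alpha G_0$ be the image of $\sum_{k\geq0}\theta^k\cN_{\alpha-k}K$. We will use the following known results.

\begin{theorem}
$1)$ {\em ([K], [DoSa, Lemma 4.6])} $A_f$ has dimension $n!\,{\rm vol}(P)$. If $q\in\cN_\alpha K$ has class zero in $A_f$, then $q=\sum_ib_i\,\xi_if$ with $b_i\in\cN_{\alpha-1}K$.\\
$2)$ {\em ([DoSa, Remark 4.8])} $G_0$ is a free $\cit[\theta]$-module of finite rank. In particular $G_0\subset G$.\\
$3)$ {\em ([DoSa, Theorem 4.5])} $\cN_\alpha G_0=G_0\cap V_\alpha G$, where $V_\bullet$ is the Malgrange-Kashiwara filtration of $G$ at $\tau=0$.\\
$4)$ {\em ([Sab, Theorem 4.4])} $G$ is a semisimple $\cD$-module.
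\end{theorem}

\noindent These references use $-\tau$ in place of $\tau$. The last one deals with cohomologically tame functions, which include the convenient nondegenerate Laurent polynomials (see [DL]). The only property of $V_\bullet$ that we need is its functoriality with respect to morphisms of $\cD$-modules.

The group $\Gamma$ acts on all these objects. We put
$$M=G^\Gamma,\qquad M_0=G_0^\Gamma,\qquad \cN_\alpha M_0=M_0\cap\cN_\alpha G_0=M_0\cap V_\alpha M .$$
Thus $M$ is a direct summand of $G$, and $M_0/\theta M_0=A_f^\Gamma$. Let $W$ be the space of $\Gamma$-invariant Laurent polynomials supported in the interior of $P$. These are the invariant {\em subdiagram} polynomials.

\begin{definition}
A basis $\varepsilon_1=[1],\varepsilon_2,\dots,\varepsilon_r$ of $M_0$ over $\cit[\theta]$ is {\em adapted}, with exponents $0=\alpha_1\leq\dots\leq\alpha_r$, if for every $\alpha$ the space $\cN_\alpha M_0$ is spanned by the $\theta^k\varepsilon_j$ with $k\geq0$ and $k+\alpha_j\leq\alpha$.
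\end{definition}

\begin{lemma}
$1)$ For $\alpha<1$, the map $\cN_\alpha K^\Gamma\to\cN_\alpha M_0$ is bijective. In particular $\cN_0M_0=\cit\cdot[1]$.\\
$2)$ Adapted bases exist.
\end{lemma}
\begin{proof}
$1)$ The map is onto by definition. It is injective by Theorem 1.1.1 1), because $\cN_{\alpha-1}K=0$.

$2)$ Choose $e_1=1,e_2,\dots,e_r$, with $e_j\in\cN_{\alpha_j}K^\Gamma$, which induce a basis of ${\rm gr}^{\cN}A_f^\Gamma$. Their classes $\varepsilon_j$ are independent modulo $\theta$. Since $G_0$ is free, they are independent over $\cit[\theta]$. Any $q\in\cN_\alpha K^\Gamma$ can be written
$$q=\sum_{\alpha_j\leq\alpha}c_je_j+\sum_ib_i\,\xi_if,\qquad c_j\in\cit,\ b_i\in\cN_{\alpha-1}K.$$
Hence $[q]=\sum c_j\varepsilon_j-\theta[q_1]$, where $q_1\in\cN_{\alpha-1}K^\Gamma$ is the $\Gamma$-average of $\sum_i\xi_ib_i$. We conclude by induction on $\lfloor\alpha\rfloor$.
\end{proof}

\subsection{The regular case}

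\begin{proposition}
Assume that $f$ is $\Gamma$-regular. Then $M_0=\cD_0\cdot[1]$, and $M$ is a simple $\cD$-module.
\end{proposition}
\begin{proof}
$A_f^\Gamma$ is the algebra of functions on the set of $\Gamma$-orbits of critical points, and $f$ separates these orbits. So $A_f^\Gamma$ is spanned by the powers of $f$. The module $N=M_0/\cD_0\cdot[1]$ therefore satisfies $\theta N=N$. As it is of finite type over $\cit[\theta]$, it is finite dimensional and $\theta$ is invertible on it. Taking the trace of the relation $[\partial_\tau,\theta^{-1}]=1$ gives $N=0$.

Since $M$ is semisimple, it remains to show that every nonzero endomorphism $p$ of $M$ is a scalar. Choose a basis of $M_0$ in which the matrix of $\partial_\tau$ is $C=C_0+\theta C_1+\cdots$, with $C_0$ diagonal. The diagonal entries of $C_0$ are the critical values, so they are distinct. Let $X=\theta^\ell(X_0+\theta X_1+\cdots)$ be the matrix of $p$, with $\ell\in\zit$ and $X_0\neq0$. Since $p$ commutes with $\partial_\tau$, we have $[C,X]=\theta^2\,dX/d\theta$. The two lowest terms of this identity are
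$$[C_0,X_0]=0,\qquad [C_0,X_1]+[C_1,X_0]=\ell X_0 .$$
By the first relation, $X_0$ is diagonal. The left side of the second one then has zero diagonal, so $\ell=0$. Thus $p$ preserves $M_0$. It also preserves $V_0M$, hence the line $\cN_0M_0=\cit\cdot[1]$. As $[1]$ generates $M$, the endomorphism $p$ is a scalar.
\end{proof}

The constant term vanishes on the image of each $\xi_i$. So there is a $\cD$-linear map
$$\Lambda:M\to\cit((\tau)),\qquad \Lambda[q]=\CT(qe^{\tau f}),$$
and $\Lambda[1]=\Pi_f\neq0$. From now on, primes denote the objects attached to $g$.

\begin{corollary}
Let $f$ and $g$ be $\Gamma$-regular, with $\Pi_f=\Pi_g$. There is an isomorphism of $\cD$-modules $M\simeq M'$ which identifies $[1]$, $\Lambda$, $M_0$ and $\cN_\bullet M_0$ with $[1]$, $\Lambda'$, $M'_0$ and $\cN'_\bullet M'_0$.
\end{corollary}
\begin{proof}
By Proposition 1.2.1, $\Lambda$ is injective, and it maps $M$ onto $\cD\cdot\Pi_f$ and $M_0$ onto $\cD_0\cdot\Pi_f$. The same holds for $\Lambda'$. The resulting isomorphism preserves $V_\bullet$, hence the Newton filtrations.
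\end{proof}

\section{Subdiagram deformations}

In this section $f$ is $\Gamma$-regular, and $\varepsilon$ is an adapted basis of $M_0$. We put
$$M_-=\bigoplus_j\tau\cit[\tau]\varepsilon_j,\qquad\text{so that}\quad M=M_0\oplus M_-.$$

\subsection{The primitive map}

Let $\nu$ be the number of exponents $\alpha_j<1$. By Lemma 1.1.3 1), for each $j\leq\nu$ there is a unique $e_j\in\cN_{\alpha_j}K^\Gamma$ with $[e_j]=\varepsilon_j$, and these $e_j$ form a basis of $W$. Put
$$h=\sum_{j\leq\nu}s_je_j,\qquad J=[e^{\tau h}]\in M[[s_1,\dots,s_\nu]].$$
Applying $\Lambda$ coefficientwise, we get $\Lambda J=\Pi_{f+h}$.

\begin{lemma}
There is a polynomial automorphism $s\mapsto t(s)$ of $\cit^\nu$, with $t(0)=0$, such that
$$J\in\varepsilon_1+\tau\sum_{j\leq\nu}t_j(s)\varepsilon_j+\tau M_-[[s]].$$
\end{lemma}
\begin{proof}
Give $s_j$ the weight $w_j=1-\alpha_j>0$. For a multi-index $m\neq0$, the coefficient of $s^m$ in $J$ is $\tau^{|m|}[e^m]/m!$, where $e^m=\prod e_i^{m_i}$ has Newton order at most $\sum m_i\alpha_i$. The basis being adapted, this coefficient is a linear combination of elements $\tau^l\varepsilon_j$ with
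$$l-\alpha_j\geq\sum_im_iw_i>0 .$$
In particular $l\geq1$. If $l=1$, then $j\leq\nu$ and $s^m$ has weight at most $w_j$. So the coefficient $t_j$ of $\tau\varepsilon_j$ is a polynomial, and its linear part is $s_j$. Its other monomials have degree at least $2$ and weight at most $w_j$, so they only involve variables $s_i$ with $w_i<w_j$. Such a triangular map has a polynomial inverse.
\end{proof}

We now regard $h$ and $J$ as functions of $t$. The lemma gives
\begin{equation}\label{flat}
\theta\,\partial_{t_i}J\in\varepsilon_i+M_-[[t]].
\end{equation}

\subsection{Reconstruction}

Let $\gm=(t_1,\dots,t_\nu)$. Fix $k\geq1$ and put $R=\cit[t]/\gm^k$. Modulo $\gm^k$, the series $e^{\tau h}$ is a polynomial in $\tau$, so we may define
$$H=\{[qe^{\tau h}]\ :\ q\in K^\Gamma[\theta]\otimes R\}\subset M\otimes R .$$
This is a $\cD_0\otimes R$-module, because $\partial_\tau[qe^{\tau h}]=[(\partial_\tau q+(f+h)q)e^{\tau h}]$. It contains the images of $J$ and of $\theta\,\partial_{t_i}J=[(\partial_{t_i}h)e^{\tau h}]$.

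\begin{lemma}
$1)$ $H$ is generated by $J$ over $\cD_0\otimes R$.\\
$2)$ $H\cap(M_-\otimes R)=0$.
\end{lemma}
\begin{proof}
Reduction modulo $\gm$ maps $H$ onto $M_0$. We claim that its kernel is $\gm H$. It is enough to consider $[qe^{\tau h}]$, where $q\in K^\Gamma[\theta]$ and $[q]=0$. Write $q=\sum_i(\theta\xi_i+\xi_if)b_i$ with $b_i\in K[\theta]$. The class of $(\theta\xi_i+\xi_if)(b_ie^{\tau h})$ is zero, so
$$[qe^{\tau h}]=-\Big[\sum_ib_i(\xi_ih)e^{\tau h}\Big].$$
The left side is $\Gamma$-invariant, so we may replace $\sum_i b_i\xi_ih$ by its average. This average lies in $K^\Gamma[\theta]\otimes\gm R$, which proves the claim.

Since $\gm R$ is nilpotent, any $R$-submodule of $H$ which maps onto $M_0$ is equal to $H$. With Proposition 1.2.1, this gives $1)$. It also shows that $H$ is spanned over $R[\theta]$ by lifts $\tilde\varepsilon_j$ of the $\varepsilon_j$. Let $\sum\rho_j\tilde\varepsilon_j$ be a nonzero element of $H$, with $\rho_j\in R[\theta]$. Let $d$ be the lowest degree in $t$ which occurs in the $\rho_j$. The part of degree $d$ of $\sum\rho_j\tilde\varepsilon_j$ is a nonzero element of $M_0\otimes R$, so it does not lie in $M_-\otimes R$. This gives $2)$.
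\end{proof}

\begin{theorem}
Let $f$ and $g$ be $\Gamma$-regular, with $\Pi_f=\Pi_g$. There is an isomorphism of algebraic varieties $\phi:W\to W'$ such that $\phi(0)=0$ and
$$\Pi_{f+h}=\Pi_{g+\phi(h)}\quad\text{for all }h\in W .$$
\end{theorem}
\begin{proof}
Identify $M$ and $M'$ by Corollary 1.2.2. The basis $\varepsilon$ is adapted for both $f$ and $g$. Lemma 2.1.1 then gives polynomial coordinates $t$ on both $W$ and $W'$, and two series $J,J'\in M[[t]]$.

We show by induction that $J\equiv J'$ modulo $\gm^k$. For $k=1$, both sides are $\varepsilon_1$. Assume the congruence for $k$. By Lemma 2.2.1 1), the modules $H$ and $H'$ are equal. So the image of $\theta\,\partial_{t_i}(J-J')$ in $M\otimes R$ lies in $H$. By (\ref{flat}) it also lies in $M_-\otimes R$, hence it is zero by Lemma 2.2.1 2). This holds for all $i$, so $J\equiv J'$ modulo $\gm^{k+1}$.

Thus $J=J'$. Applying $\Lambda$, we find that $\CT((f+h(t))^l)$ and $\CT((g+h'(t))^l)$ have the same Taylor series at $t=0$, for every $l$. Both are polynomials in $t$, so they are equal. Define $\phi$ by $\phi(h(t))=h'(t)$.
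\end{proof}

\noindent This theorem holds for all Newton polytopes. Wideness is used only in the next section.

\section{Recovering the torus}

In this section $f$ and $g$ satisfy the assumptions of Theorem 1. Let $I$ be the set of interior lattice points of $P$. Since $P$ is wide, $I$ spans $\rit^n$ and there is a relation
\begin{equation}\label{rel}
\sum_{a\in I}m_aa=0,\qquad\text{where all the $m_a$ are positive integers.}
\end{equation}

\subsection{Linearity of $\phi$}

We use the theorem of Duistermaat and van der Kallen [DvK]: {\em if the Newton polytope of $F\in K$ contains $0$, then $\CT(F^k)\neq0$ for some $k\geq1$.}

\begin{proposition}
The map $\phi$ of Theorem 2.2.2 is linear.
\end{proposition}
\begin{proof}
Write $\phi^{-1}(h')=\sum_{a\in I}\psi_a(h')u^a$. Since $\phi^{-1}$ maps onto $W$, each polynomial $\psi_a$ has degree at least $1$. As $\psi_a(0)=0$, it is enough to show that all these degrees are equal to $1$. Assume that one of them is larger.

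Choose $h'\in W'$ at which none of the leading forms of the $\psi_a$ vanishes, and put
$$F_z=f+\phi^{-1}(zh')=\sum_{a\in E}c_a(z)u^a .$$
Here $E\supset I$ is the set of exponents whose coefficient is a nonzero polynomial in $z$. Put $d_a=\deg c_a$, so that $d_a=\deg\psi_a$ for $a\in I$. The polynomial $\CT(F_z^k)=\CT((g+zh')^k)$ has degree at most $k$ in $z$.

Let $\delta$ be the maximum of $\sum\lambda_ad_a$ over the probability vectors $(\lambda_a)_{a\in E}$ such that $\sum\lambda_aa=0$. Taking $\lambda$ proportional to the coefficients of (\ref{rel}), we see that $\delta>1$. By linear programming duality, there is $w\in\rit^n$ such that
$$d_a+\langle w,a\rangle\leq\delta\quad\text{for all }a\in E,$$
with equality on the support of an optimal $\lambda$. Therefore $z^{-\delta}F_z(z^{w_1}u_1,\dots,z^{w_n}u_n)$ converges, as $z\to+\infty$, to a Laurent polynomial $F_\infty$ whose Newton polytope contains $0$. Choose $k\geq1$ with $\CT(F_\infty^k)\neq0$. Rescaling the variables does not change constant terms, so $z^{-k\delta}\CT(F_z^k)$ has a nonzero limit. This is impossible, since $k\delta>k$.
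\end{proof}

Put $e_j'=\phi(e_j)$. Comparing the coefficients of the monomials in $s$ in the identities $\CT((f+\sum s_je_j)^k)=\CT((g+\sum s_je'_j)^k)$, we get
\begin{equation}\label{mom}
\CT\,\Psi(f,e_1,\dots,e_\nu)=\CT\,\Psi(g,e'_1,\dots,e'_\nu)\quad\text{for every polynomial }\Psi .
\end{equation}

\subsection{The algebra generated by $f$ and the subdiagram polynomials}

Let $\cS\subset K^\Gamma$ be the algebra generated by $W$, and let $\cA=\cS[f]$. The next lemma only uses that $f$ is $\Gamma$-regular and that $P$ is wide.

\begin{lemma}
$1)$ $K$ is integral over $\cS$.\\
$2)$ $\CT$ does not vanish identically on any nonzero ideal of $\cS$ or of $\cA$.\\
$3)$ $K^\Gamma$ is the normalization of $\cA$.
\end{lemma}
\begin{proof}
$1)$ By (\ref{rel}), the monoid $L$ generated by $I$ is a subgroup of finite index in $\zit^n$. So $K$ is integral over $\cit[L]$. If $\Gamma$ is trivial, then $\cS=\cit[L]$. Otherwise each $u^a$, $a\in I$, is a root of $X^2-(u^a+u^{-a})X+1\in\cS[X]$.

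$2)$ For $q=\sum c_au^a$, put $q^*=\sum\bar c_au^{-a}$. In both cases $\cS$ is stable under $*$, and $\CT(qq^*)=\sum|c_a|^2>0$ if $q\neq0$. This proves the assertion for $\cS$. A nonzero ideal of $\cA$ contains a nonzero element of $\cS$, because $\cA$ is a domain which is integral over $\cS$.

$3)$ The map $\pi:U\to Y={\rm Spec}\,\cA$ is finite, and $K^\Gamma$ is normal. So it is enough to show that $\deg\pi\leq|\Gamma|$. By $1)$, $\cS$ has transcendence degree $n$. We can therefore choose a smooth dense open set $Y^\circ\subset Y$ such that, at each point of $U^\circ=\pi^{-1}(Y^\circ)$, the map $\pi$ is \'etale and the differentials of the elements of $W$ span the cotangent space. The variety
$$\{(h,x)\in W\times U^\circ\ :\ d(f+h)(x)=0\}$$
is an affine bundle over $U^\circ$, of total dimension $\dim W$. Each $f+h$ has the same Newton polytope and the same boundary terms as $f$, so it has $n!\,{\rm vol}(P)$ critical points, counted with multiplicity. The projection of this variety to $W$ thus has finite fibres, and it is dominant.

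For $h$ close to $0$, the critical points of $f+h$ are the deformations of the Morse points of $f$, so $f+h$ is $\Gamma$-regular. Hence there is $h\in W$ such that $f+h$ is $\Gamma$-regular and has a critical point $x\in U^\circ$. Now $f+h$ is the pull-back of a function on $Y$, and this function is critical at $\pi(x)$. So the $\deg\pi$ points of $\pi^{-1}(\pi(x))$ are critical points of $f+h$ with the same value. They lie in a single $\Gamma$-orbit, which gives $\deg\pi\leq|\Gamma|$.
\end{proof}

\begin{proposition}
There is an automorphism of the $\cit$-algebra $K^\Gamma$ which maps $g$ to $f$.
\end{proposition}
\begin{proof}
Define $\cS'$ and $\cA'$ from $g$ in the same way. Suppose that $\Psi(g,e')=0$. By (\ref{mom}), $\CT$ vanishes on the ideal of $\cA$ generated by $\Psi(f,e)$, so $\Psi(f,e)=0$. We thus get a surjective homomorphism
$$\rho:\cA'\to\cA,\qquad \rho(g)=f,\quad\rho(e_j')=e_j,$$
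which preserves $\CT$. Since $\cA'$ is a finitely generated domain of dimension at most $n$ and $\cA$ has dimension $n$, the map $\rho$ is an isomorphism. It maps $\cS'$ onto $\cS$.

Let us check that the Newton polytope of $g$ is wide. The set $I'$ of its interior lattice points spans $\rit^n$, because $\cS'$ has dimension $n$. This is enough if $\Gamma=\{\pm1\}$, since then $I'=-I'$. Let $\Gamma$ be trivial and assume that the polytope is not wide. Then there is a linear form which is nonnegative on $I'$ and positive at some $b\in I'$. So $\CT$ vanishes on the ideal $u^b\cS'$, which contradicts Lemma 3.2.1 2) for $\cS$.

Lemma 3.2.1 3) now applies to both $f$ and $g$, and $\rho$ extends to the normalizations.
\end{proof}

\subsection{End of the proof of Theorem 1}

An automorphism of $K$ preserves the units, so it has the form $u^a\mapsto\lambda^au^{Ba}$. This settles the case of the trivial group.

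Let $\Gamma=\{\pm1\}$. We must lift an automorphism of $U/\Gamma$ to $U$. Let $U_2$ be the finite set of points $x$ with $x^2=1$, and let $U^*=U\setminus U_2$. Since $n\geq2$, the smooth locus of $U/\Gamma$ is $U^*/\Gamma$, and
$$\pi_1(U^*)=\zit^n\subset\zit^n\rtimes\{\pm1\}=\pi_1(U^*/\Gamma).$$
This subgroup consists of the elements which are not of order $2$, so it is characteristic. Every automorphism of $U^*/\Gamma$ therefore lifts to the \'etale double cover $U^*$, and the lift is algebraic by Riemann's existence theorem. The ring of regular functions on $U^*$ is $K$, so the lift is an automorphism of $U$. This completes the proof of Theorem 1.

In this last case the lift commutes with $u\mapsto u^{-1}$, so its translation part $\lambda$ lies in $U_2$.

\section{Application: return probabilities of random walks}

We identify a walk with the Laurent polynomial whose coefficients are its step probabilities. Call a finite set $\Sigma\subset\zit^n$ {\em admissible} if it generates $\zit^n$ as a monoid and if, in the case $\Gamma=\{\pm1\}$, it is symmetric and is not contained in the union of two proper subgroups. Let $E_\Sigma$ be the space of $\Gamma$-invariant Laurent polynomials supported in $\Sigma$.

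The sets in Theorem 2 are admissible. Let us also check that the balls mentioned after that theorem, and the set $\{-1,0,1\}^n$, are not covered by two proper subgroups $L_1,L_2$. Otherwise there would be standard basis vectors $v\in L_1\setminus L_2$ and $v'\in L_2\setminus L_1$, and the step $v+v'$ would lie in neither subgroup.

\subsection{Regularity is generic}

\begin{lemma}
If $\Sigma$ is admissible, the $\Gamma$-regular polynomials contain a dense Zariski open subset of $E_\Sigma$.
\end{lemma}
\begin{proof}
A general $f\in E_\Sigma$ is convenient. Its coefficients on a proper face $F$ are independent parameters: in the symmetric case, this holds because $F\cap(-F)=\emptyset$. So $f$ is nondegenerate by Bertini's theorem.

Let $U'=U$ if $\Gamma$ is trivial, and $U'=U^*$ otherwise. At each $x\in U'$, the differentials of the elements of $E_\Sigma$ span the cotangent space. This is clear if $\Gamma$ is trivial. Otherwise, in logarithmic coordinates, these differentials are spanned by the vectors $(x^a-x^{-a})a$, $a\in\Sigma$. If they lay in a hyperplane, $\Sigma$ would be covered by this hyperplane and by the proper subgroup $\{a:x^{2a}=1\}$.

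It follows that $\{(f,x)\in E_\Sigma\times U':df(x)=0\}$ is smooth, of the same dimension as $E_\Sigma$. By generic smoothness, the critical points in $U'$ of a general $f$ are Morse. In the symmetric case, the Hessian at $x\in U_2$ is $\sum c_ax^a\,a\otimes a$. It is nondegenerate for $c_a=x^a$, hence for a general $f$.

Near such a general point $f_0$, the critical points $x_i(f)$ and the critical values $v_i(f)$ are holomorphic functions of $f$. The differential of $v_i$ is the linear form $q\mapsto q(x_i)$ on $E_\Sigma$. Suppose that $v_i=v_j$ identically, so that $q(x_i)=q(x_j)$ for all $q\in E_\Sigma$. If $\Gamma$ is trivial, this gives $x_i=x_j$. Otherwise each $a\in\Sigma$ satisfies $(x_i/x_j)^a=1$ or $(x_ix_j)^a=1$, and admissibility gives $x_i=x_j^{\pm1}$. So, near $f_0$, the $\Gamma$-regular polynomials contain the complement of a proper analytic subset. Since they form a constructible set, the lemma follows.
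\end{proof}

\subsection{Proof of Theorem 2}

Take $\Gamma$ trivial for part $1)$ and $\Gamma=\{\pm1\}$ for part $2)$. Let $T=U$ in the first case and $T=\{1\}$ in the second. The group $T$ acts on $E_\Sigma$ by translation of the variable, and it preserves the functions $p_k(f)=\CT(f^k)$. Put $d=\dim E_\Sigma-\dim T$.

Consider a dense open subset of $E_\Sigma$ made of $\Gamma$-regular polynomials with support exactly $\Sigma$. By Theorem 1, each fibre of $(p_k)_{k\geq1}$ on this set is contained in finitely many $T$-orbits. Indeed, only finitely many $B\in GL_n(\zit)$ preserve $\Sigma$, and $\lambda\in U_2$ in the symmetric case. By noetherianity, finitely many $p_k$ already have the same fibres. So there are indices $k_1,\dots,k_d$ such that
$$p=(p_{k_1},\dots,p_{k_d}):E_\Sigma\to\cit^d$$
is dominant. We use the same letter $p$ for this map on other Laurent polynomials.

We now rule out the competitors which are not $\Gamma$-regular.
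\begin{itemize}
\item For part $1)$, let $\Sigma'$ be admissible with $|\Sigma'|\leq|\Sigma|$, and let $Z$ be the set of non-regular polynomials with support exactly $\Sigma'$. By Lemma 4.1.1, $\dim Z<|\Sigma'|$. The set $Z$ is a union of $T$-orbits of dimension $n$, so $\dim p(Z)<|\Sigma'|-n\leq d$.
\item For part $2)$, let $Z$ be the set of elements of $E_\Sigma$ which are not $\Gamma$-regular. Then $\dim p(Z)\leq\dim Z<d$.
\end{itemize}
In both cases, the inverse image in $E_\Sigma$ of the closure of $p(Z)$ is a proper algebraic subset. It is stable under $T$ and under multiplication by scalars. The same is true of the closure of the non-regular locus of $E_\Sigma$, and of the coordinate hyperplanes.

Each of these countably many subsets meets the polytope of centred ({\em resp.} symmetric) distributions in a set of measure zero. Otherwise it would contain this polytope. It would then contain all the elements of $E_\Sigma$ with positive coefficients, which are Zariski dense. Indeed, such a polynomial becomes a centred distribution after a scaling and, in case $1)$, the translation which moves its minimum on $\rit_{>0}^n$ to the point $1$.

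Let $f=\sum c_au^a$ be a walk outside all these subsets, and let $g$ be a competitor with the same return probabilities. Then $f$ and $g$ are $\Gamma$-regular, so $g=\sum c_a\lambda^au^{Ba}$ by Theorem 1. The coefficients are positive and $\Sigma$ generates $\zit^n$, so $\lambda\in\rit_{>0}^n$. Both walks are centred, which means that $0$ and $\log\lambda$ are critical points of the strictly convex function $y\mapsto\sum c_ae^{\langle a,y\rangle}$. Hence $\lambda=1$, and Theorem 2 is proved.

\subsection{Proof of Theorem 3}

For a Laurent polynomial $F$, put $\bar F(u)=F(u^{-1})$. If $F$ and $C$ do not involve the variable $z$, the constant term in $z$ of $(zF+C+z^{-1}\bar F)^k$ depends only on $C$ and $F\bar F$. So the period does not change when a factor $F_1$ of $F$ is replaced by $\bar F_1$, or when $F$ is multiplied by a monomial. This device underlies the two-dimensional example which follows Question 6.10 in [BGM]. In that example the two Newton polygons are equal.

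$1)$ Let $\ell=1+x+y$, and put
$$f=z\ell^2+z^{-1}\bar\ell^{\,2},\qquad g=(z+z^{-1})\,\ell\bar\ell .$$
These polynomials are symmetric, they have nonnegative coefficients, and $f(1)=g(1)=18$. Both supports contain the basis $(0,0,1)$, $(1,0,1)$, $(0,1,1)$ of $\zit^3$. Their odd powers have constant term zero, and
$$\CT(f^{2k})=\binom{2k}{k}\CT\big((\ell\bar\ell)^{2k}\big)=\CT(g^{2k}).$$
So $f/18$ and $g/18$ are irreducible symmetric walks with the same return probabilities. The Newton polytope of $f$ is the convex hull of two parallel triangles, and it has $6$ vertices. That of $g$ is a hexagonal prism, with $12$ vertices.

For $n>3$, add $\sum_{i=4}^n(u_i+u_i^{-1})$ to $f$ and $g$ before normalizing. This multiplies both periods by the same series, and it adds $2(n-3)$ vertices to both polytopes.

$2)$ Let $\Sigma=\{-1,0,1\}^2$. For positive parameters $\kappa,c_0,c_1$ and $a<b$, put
$$F=\kappa x^{-1}(1+ax)(1+bx),\qquad F'=\kappa(1+ax)(1+bx^{-1}),\qquad C=c_0+c_1(x+x^{-1}).$$
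The symmetric polynomials $f=zF+C+z^{-1}\bar F$ and $g=zF'+C+z^{-1}\bar F'$ have the same period and the same value at $1$. As the parameters vary, each of them covers a nonempty open cone in the real points of $E_\Sigma$. By Lemma 4.1.1, both are $\{\pm1\}$-regular for general parameters.

For general parameters, the coefficient $\kappa$ of $f$ is not among the coefficients $\kappa a$, $\kappa b$, $\kappa(1+ab)$, $c_0$, $c_1$ of $g$. An equivalence between two symmetric polynomials with support $\Sigma$ satisfies $\lambda^2=1$, so it only permutes the coefficients up to sign. Hence $f$ and $g$ are not equivalent. This happens on a set of symmetric walks of positive measure, which proves Theorem 3.

\begin{thebibliography}{ACGK}

\bibitem[ACGK]{ACGK} M. Akhtar, T. Coates, S. Galkin, A. Kasprzyk, {\em Minkowski polynomials and mutations}, SIGMA 8 (2012), paper 094.

\bibitem[Bar]{Bar} S. Barannikov, {\em Quantum periods I. Semi-infinite variations of Hodge structures}, Internat. Math. Res. Notices (2001), no. 23, 1243--1264.

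\bibitem[BGM]{BGM} P. Belmans, S. Galkin, S. Mukhopadhyay, {\em Can one hear the shape of a lattice random walk?}, arXiv:2610.08348.

\bibitem[D]{D} A. Douai, {\em A canonical Frobenius structure}, Math. Z. 261 (2009), 625--648. The numbering used here is that of the arXiv version of September 2007.

\bibitem[DL]{DL} J. Denef, F. Loeser, {\em Weights of exponential sums, intersection cohomology, and Newton polyhedra}, Invent. Math. 106 (1991), 275--294.

\bibitem[DoSa]{DoSa} A. Douai, C. Sabbah, {\em Gauss-Manin systems, Brieskorn lattices and Frobenius structures (I)}, Ann. Inst. Fourier 53 (2003), 1055--1116; arXiv:math/0211352.

\bibitem[DvK]{DvK} J. J. Duistermaat, W. van der Kallen, {\em Constant terms in powers of a Laurent polynomial}, Indag. Math. 9 (1998), 221--231.

\bibitem[HeMa]{HeMa} C. Hertling, Yu. Manin, {\em Unfoldings of meromorphic connections and a construction of Frobenius manifolds}, in Frobenius manifolds, Aspects Math. E36, Vieweg, 2004, 113--144.

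\bibitem[K]{K} A. G. Kouchnirenko, {\em Poly\`edres de Newton et nombres de Milnor}, Invent. Math. 32 (1976), 1--31.

\bibitem[La]{La} M. Larsen, {\em Can one hear the shape of a random walk?}, arXiv:2412.19762.

\bibitem[LLS]{LLS} C. Li, S. Li, K. Saito, {\em Primitive forms via polyvector fields}, arXiv:1311.1659.

\bibitem[Sab]{Sab} C. Sabbah, {\em Fourier-Laplace transform of a variation of polarized complex Hodge structure}, J. reine angew. Math. 621 (2008), 123--158; arXiv:math/0508551.

\bibitem[Z]{Z} M. Zhou, {\em Return probabilities of random walks}, arXiv:1512.04142.

\end{thebibliography}

\end{document}
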